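\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Nt}{N^{\partial,\mathrm{trop}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{bot}}
\newcommand{\hi}{\mathrm{top}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\midf}{mid}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Floor diagrams and a closed formula\\ for relative refined invariants}
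\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The refined count of rational curves in a toric surface through fixed points of the toric boundary can be computed by a recursion of T.~Blomme. This recursion passes through other toric surfaces and does not give a floor decomposition, even for the plane. We prove that the count is nevertheless a sum over floor diagrams with positive multiplicities. This holds for every degree, with no $h$-transversality or primitivity assumption. Summing the diagrams gives a closed formula, a sum of constant terms of explicit determinants. For the projective plane we also obtain a recursion that involves no other surface and is an integral form of the two-dimensional Toda equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Delta=(v_1,\dots,v_m)$ be a family of non-zero vectors of $\ZZ^2$ with sum zero. It determines a toric surface, a class of curves on it, and orders of tangency with the toric boundary. If all the boundary points are prescribed generically, subject to the one relation they must satisfy, only finitely many rational curves remain. For primitive $v_k$, G.~Mikhalkin \cite{Mik} defined a signed count of real curves with such boundary conditions, refined by their quantum index. He proved that it equals $(q^{1/2}-q^{-1/2})^{m-2}\Nt_\Delta$. Here $\Nt_\Delta$ is the number of rational tropical curves whose ends lie on prescribed lines, counted with the multiplicities of F.~Block and L.~G\"ottsche \cite{BG}. The same polynomials are the coefficients of quantum scattering diagrams \cite{FS}, and they encode logarithmic Gromov--Witten invariants in all genera \cite{Bou}.

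T.~Blomme \cite[Theorem 3.4]{Blo} proved a recursion that computes $\Nt_\Delta$ for every $\Delta$. He sends two of the prescribed lines to infinity and cuts the curves along the path joining the corresponding ends. In \cite[Section 5]{Blo} he describes its limitations. The path can wind around the origin, so the curves do not split into floors. The recursion for the plane calls on other toric surfaces from degree $6$ on. The resulting algorithm has exponential complexity.

Other formulas are known in special cases. If all the vectors but one lie on two rays, $\Nt_\Delta$ is a Poincar\'e polynomial of quiver moduli \cite{RSW,FS}, and is given by an alternating sum due to M.~Reineke \cite{Rei}. The corresponding scattering diagrams at $q=1$ have a positive description \cite{BLM}. For primitive vectors, T.~Graber, M.~Hu and E.~Zaslow \cite{GHZ} express the value at $q=1$ as a number of rulings of a Legendrian link, and conjecture a refined version. For general $\Delta$ one can write $\Nt_\Delta$ as a sum over trivalent trees, by iterating Blomme's recursion or by the flow tree formula \cite{AB}, but these trees have no floor structure. The floor diagrams of E.~Brugall\'e and G.~Mikhalkin \cite{BM} do not apply: they require an $h$-transverse polygon, and they leave the non-vertical ends free.

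\medskip

We prove two formulas, both valid for every $\Delta$. Theorem \ref{thm:floor} writes $\Nt_\Delta$ as a positive sum over floor diagrams. These differ from the usual ones in two ways. The floors are ordered twice, once by the left ends and once by the right ends, and an elevator has to go up for both orders. Moreover, floors can be wide and ends can fork, which is what removes the $h$-transversality assumption. Theorem \ref{thm:closed} sums these diagrams and gives a closed formula, with no recursion and no sum over tropical curves.

For plane curves of degree $d$ the first formula reads
$$\Nt_{\Delta}=\sum_T\frac{\ext(T)^2}{|\Aut T|}\prod_{e}[w_e]_q^2 .$$
Here $T$ runs over the usual unmarked floor diagrams of genus $0$ with labeled vertical ends, the $w_e$ are the weights of the bounded edges, and $\ext(T)$ is the number of total orders on the floors compatible with $T$. Thirteen oriented trees suffice for quintics. The formula also gives a recursion which stays in the plane and runs in polynomial time (Corollary \ref{cor:toda}). Like \cite{Blo}, this paper treats rational curves with all conditions on the boundary.

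\medskip

The proof is algebraic, and we do not claim that the diagrams are the solutions for some position of the lines. We start from the consistency of a scattering diagram, which is due to M.~Gross, R.~Pandharipande and B.~Siebert \cite{GPS} and, in the refined case, to S.~A.~Filippini and J.~Stoppa \cite{FS}. We cut the circle at infinity once on the left and once on the right, and follow the Gauss factorization of the partial product as the two cuts move. Solving Toda equations by such a factorization is a classical idea \cite{UT}. The treatment of a single end is close to the commutation procedure of \cite{OP}, and the rational functions it produces are relatives of those in \cite{Rei,Neg}. The shape of the result was suggested by the pairing on the shuffle algebra of \cite{Neg}. The only outside results we use are the invariance of $\Nt_\Delta$ and the matrix-tree theorem.

Section 2 fixes notation and recalls the invariants. Section 3 defines the diagrams and states the formulas, which are proved in Section 4. Section 5 contains examples.

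\section{Tropical curves}

\subsection{Trees and parametrized curves}

A \textit{degree} is a family $\Delta=(v_1,\dots,v_m)$ of $m\geqslant3$ non-zero vectors $v_k=(a_k,b_k)\in\ZZ^2$ with sum zero. For a set $S$ of indices we write $v_S=(a_S,b_S)=\sum_{k\in S}v_k$. We put
$$\omega\big((a,b),(a',b')\big)=ab'-a'b,\qquad \br{n}=q^{n/2}-q^{-n/2},\qquad [n]_q=\br{n}/\br{1}.$$

Consider a tree with $m$ unbounded edges, called \textit{ends}, labeled by $1,\dots,m$. The \textit{slope} of an oriented edge is $v_S$, where $S$ is the set of ends toward which it points. This is the only way to give the ends the slopes $v_k$ so that the tree is \textit{balanced}, meaning that the outgoing slopes at each vertex sum to zero. At a trivalent vertex $V$ we set $m_V=|\omega(u,u')|$, where $u,u'$ are two of the outgoing slopes.

A \textit{simple rational tropical curve} of degree $\Delta$ is a trivalent tree $\Gamma$ of this kind, with all $m_V\neq0$, together with a map to $\RR^2$. The map sends each bounded edge to a segment whose vector is a positive multiple of its slope, and the end $k$ to a half-line directed by $v_k$.

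\subsection{Moments and refined invariants}

The \textit{moment} of the end $k$ is $\mu_k=\omega(v_k,x)$, for any point $x$ of its image. Balancing gives $\sum_k\mu_k=0$.

\begin{theo}[{\cite[Theorem 3.2]{Blo}, see also \cite{IM}}]\label{thm:inv}
Let $\mu$ lie in $\{\sum\mu_k=0\}$, outside a certain finite union of rational hyperplanes of this space. There are finitely many simple rational tropical curves of degree $\Delta$ with moments $\mu$, and the sum over these curves
$$\Nt_\Delta=\sum_\Gamma\prod_V[m_V]_q$$
is independent of $\mu$.
\end{theo}

\section{Definition of the diagrams and formulas}

\subsection{Floor diagrams}

Let $I$, $J$ and $K$ be the sets of indices $k$ with $a_k<0$, $a_k>0$ and $a_k=0$. We call their elements \textit{left}, \textit{right} and \textit{vertical} ends. Order each of $I$ and $J$ from bottom to top, that is, by increasing $b_k/|a_k|$. Ties are broken arbitrarily, once and for all. We give $I\times J$ the product order. For $k\in I\cup J$ we put
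$$c_k(a,b)=b-\frac{b_k}{a_k}\,a .$$
This linear form is positive on the vectors that point above the line $\RR v_k$.

\begin{defi}\label{def:floor}
A \textit{floor diagram} of degree $\Delta$ is a tree with $m$ labeled ends and non-zero slopes, taken up to isomorphism, that satisfies the conditions below. Bivalent vertices are allowed. The edges with vertical slope $(0,\pm w)$, bounded or not, are called \textit{elevators} of weight $w$.
\begin{itemize}
\item[(D1)] Every vertex is a floor or a fork. A \textit{floor} has exactly two non-vertical edges and any number of elevators. A \textit{fork} has three non-vertical edges and no elevator.
\item[(D2)] Remove the elevators and cut the tree at the floors. Each component contains exactly one end $k$, and is called the \textit{bush} of $k$. When its edges are oriented toward this end, the first coordinates of their slopes have the sign of $a_k$.
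\end{itemize}
The two non-vertical slopes leaving a floor $F$ have first coordinates $\pm p_F$, where $p_F>0$ is called the \textit{width} of $F$. So $F$ lies on the bush of one left end $i$ and of one right end $j$. Since the diagram is a tree, the pair $(i,j)$ determines $F$. We write $F=(i,j)$ and compare floors in $I\times J$. The floors of one bush are totally ordered.
\begin{itemize}
\item[(D3)] If an elevator oriented from $F$ to $F'$ points upward, then $F<F'$.
\item[(D4)] At a fork in the bush of $k$, consider the two edges oriented away from the end $k$, and the floors of the bush to which they lead. One edge leads to the lowest of these floors, and its slope satisfies $c_k\leqslant0$. The other leads to the highest, and its slope satisfies $c_k>0$.
\end{itemize}
The \textit{multiplicity} of a floor diagram $D$ is
$$m^q_D=\prod_{\text{forks }V}[m_V]_q\ \prod_{\text{floors }F}\ \prod_{\text{elevators }e\ni F}[p_Fw_e]_q .$$
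\end{defi}

If all $|a_k|\leqslant1$, which is the $h$-transverse case, there are no forks and all floors have width $1$. Figure \ref{fig} shows a diagram of the general kind.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1cm,y=0.85cm,fl/.style={draw,rounded corners=4pt,minimum width=11mm,minimum height=4mm,inner sep=1pt,font=\scriptsize}]
\foreach \n/\w in {0/1,1/1,2/2,3/1,4/1} \node[fl] (F\n) at (0,\n) {$\w$};
\draw[very thick] (F1)--(F2);
\draw[very thick] (F2)--(F3);
\draw (F0.west)--(-1.6,0.5)--(F1.west);
\draw (F3.east)--(1.6,3.5)--(F4.east);
\fill (-1.6,0.5) circle (2pt);
\fill (1.6,3.5) circle (2pt);
\draw (-1.6,0.5)--(-2.8,0.5) node[left]{\small$(-2,-1)$};
\draw (F2.west)--(-2.8,2) node[left]{\small$(-2,-1)$};
\draw (F3.west)--(-2.8,3) node[left]{\small$(-1,0)$};
\draw (F4.west)--(-2.8,4) node[left]{\small$(-1,0)$};
\draw (F0.east)--(2.8,0) node[right]{\small$(1,0)$};
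\draw (F1.east)--(2.8,1) node[right]{\small$(1,0)$};
\draw (F2.east)--(2.8,2) node[right]{\small$(2,1)$};
\draw (1.6,3.5)--(2.8,3.5) node[right]{\small$(2,1)$};
\end{tikzpicture}
\caption{A diagram with five floors, marked with their widths, two forks and two elevators of weight $1$. Its multiplicity is $[2]_q^2$.\label{fig}}
\end{center}
\end{figure}

\begin{theo}\label{thm:floor}
For every degree $\Delta$,
$$\Nt_\Delta=\sum_D m^q_D,$$
where $D$ runs over the floor diagrams of degree $\Delta$.
\end{theo}

\subsection{Closed formula}

A \textit{plan} is a matrix $p=(p_F)_{F\in I\times J}$ of non-negative integers, with row sums $|a_i|$ and column sums $a_j$, whose support is a forest in the complete bipartite graph on $I\sqcup J$. In other words, plans are the vertices of a transportation polytope. In the $h$-transverse case they are the permutation matrices.

Fix a plan. We call the elements $F$ of its support floors, and take one variable $z_F$ for each. All rational functions below are expanded in increasing powers of the ratios $z_F/z_{F'}$ with $F<F'$, and $\CT$ denotes the constant term.

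For two distinct components $C,C'$ of the forest, put
$$\kappa_{CC'}=\sum_{F<F'}\ \sum_{w\geqslant1}[p_Fw]_q[p_{F'}w]_q\,(z_F/z_{F'})^w,$$
where one of $F,F'$ lies in $C$ and the other in $C'$. Form the matrix with off-diagonal entries $-\kappa_{CC'}$ and with zero row sums. Delete the row and the column of one component, and call the result $\mathsf K_p$. The empty matrix has determinant $1$.

For $k\in K$ put $E_{k,p}=\sum_F[p_F|b_k|]_q\,z_F^{b_k}$. For $k\in I\cup J$, suppose that the row or column $k$ contains $n$ floors, and put
\begin{equation}\label{eq:E}
E_{k,p}=\br{1}^{1-n}\sum_{(F_1,\dots,F_n)}Z_n^{b_k}\prod_{l=1}^{n-1}\frac{(Z_l/Z_{l+1})^{\nu_l}}{1-Z_l/Z_{l+1}} .
\end{equation}
The sum is over the $n!$ ways of listing these floors. We have set $A_l=p_{F_1}+\dots+p_{F_l}$ and
$$Z_l=q^{(|a_k|-A_l-A_{l-1})/2}z_{F_l},\qquad
\nu_l=\begin{cases}\lfloor b_kA_l/|a_k|\rfloor+1&\text{if }F_{\max}\in\{F_1,\dots,F_l\},\\ \lceil b_kA_l/|a_k|\rceil&\text{otherwise,}\end{cases}$$
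where $F_{\max}$ is the highest of the $n$ floors. For $n=1$ this is simply $E_{k,p}=z_{F_1}^{b_k}$.

\begin{theo}\label{thm:closed}
For every degree $\Delta$,
$$\Nt_\Delta=\sum_{\text{plans }p}\CT\Big(\det\mathsf K_p\ \prod_{k=1}^mE_{k,p}\Big).$$
\end{theo}

\subsection{The projective plane}

For a partition $\lambda$ of $d$, let $\Nt_d(\lambda)$ be the invariant of the degree that consists of $d$ vectors $(-1,0)$, of $d$ vectors $(1,1)$ and of the vectors $(0,-\lambda_k)$.

A \textit{$\lambda$-tree} is an oriented tree $T$ with $d$ vertices and positive integer weights $w_e$ on its edges, in which each index $k$ of $\lambda$ is assigned to a vertex. At every vertex, the incoming weights and the assigned parts $\lambda_k$ must add up to one more than the sum of the outgoing weights. Let $\ext(T)$ be the number of total orders on the vertices for which all edges are increasing.

\begin{coro}\label{cor:plane}
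Summing over the isomorphism classes of $\lambda$-trees, we have
$$\Nt_d(\lambda)=\prod_k[\lambda_k]_q\ \sum_T\frac{\ext(T)^2}{|\Aut T|}\prod_e[w_e]_q^2 .$$
\end{coro}

\begin{coro}\label{cor:toda}
There is a unique series $f=\sum_{w\in\ZZ}f_wz^w$ in the variables $t,\tau_1,\tau_2,\dots$, with coefficients in $\QQ[q^{\pm1/2},x,y,z^{\pm1}]$, such that
\begin{equation}\label{eq:rec}
f=tz\exp\sum_{w\geqslant1}\Big([w]_q\tau_wz^{-w}+[w]_q^2z^{-w}\int_0^x\!\!\int_0^yf_{-w}+[w]_q^2z^{w}\int_x^1\!\!\int_y^1f_w\Big).
\end{equation}
It satisfies
$$\int_0^1\!\!\int_0^1f_0=\sum_{d\geqslant1}\sum_{\lambda\vdash d}\frac{d\,\Nt_d(\lambda)}{(d!)^2\,|\Aut\lambda|}\,t^d\prod_k\tau_{\lambda_k},$$
and it solves the two-dimensional Toda equation
$$\br{1}^2\,\partial_x\partial_y\log(f/tz)=f(qz)-2f(z)+f(q^{-1}z).$$
\end{coro}

\begin{rem}
Equation \eqref{eq:rec} is a recursion on the power of $t$. Its unknowns are polynomials in $x,y,z^{\pm1}$, which contain more information than the invariants $\Nt_d(\lambda)$ alone. To compute $\Nt_d(1^d)$, set $\tau_w=0$ for $w\geqslant2$ and discard the powers of $t$ and $\tau_1$ above $d$. The exponents of $x,y,z$ are then $O(d)$ and those of $q$ are $O(d^2)$. The number of arithmetic operations is therefore polynomial in $d$.
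\end{rem}

\section{Proof of the formulas}

If all the vectors are vertical, both sides vanish in Theorems \ref{thm:floor} and \ref{thm:closed}. Otherwise we fix a left end $r$ and put $\Omega=\{1,\dots,m\}\setminus\{r\}$.

\subsection{The consistency relation}

Let $\cA$ be the associative algebra over $\QQ[q^{\pm1/2}]$ with basis $(e_S)_{S\subset\Omega}$ and product
$$e_Se_{S'}=\begin{cases}q^{\omega(v_S,v_{S'})/2}e_{S\cup S'}&\text{if }S\cap S'=\emptyset,\\0&\text{otherwise.}\end{cases}$$
For disjoint sets we have $[e_S,e_{S'}]=\br{\omega(v_S,v_{S'})}e_{S\cup S'}$. We write $e_k=e_{\{k\}}$ and set $e_r=0$. The coefficient of $e_S$ in $u$ is denoted by $u|_S$. The $e_S$ with $k\in S$ span an ideal $\cA_k$ of square zero.

Let $\fm$ be the span of the $e_S$ with $S\neq\emptyset$. Given a condition on vectors, such as $c>0$, we write $\fm(c>0)$ for the span of those among them for which $v_S$ satisfies it. Let $c$ be a non-zero linear form. We shall use three facts.
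\begin{itemize}
\item[-] The algebra $\fm(c=0)$ is commutative, because the vectors involved are collinear.
\item[-] The projections of $\fm(c\geqslant0)$ and of $\fm(c\leqslant0)$ onto $\fm(c=0)$ are multiplicative.
\item[-] Every $g\in1+\fm$ is uniquely a product of elements of $1+\fm(c>0)$, $1+\fm(c=0)$ and $1+\fm(c<0)$, in this order. One solves for their coefficients by induction on $|S|$. We denote the middle factor by $\midf_c(g)$.
\end{itemize}

Let $S\subset\Omega$ with $v_S\neq0$. If $|S|=1$, put $R_S=1$. Otherwise put $R_S=\br{1}^{|S|-1}\Nt_{\Delta_S}$, where $\Delta_S$ consists of $(v_k)_{k\in S}$ and $-v_S$. We want to compute $R_\Omega=\br{1}^{m-2}\Nt_\Delta$. For an open ray $\rho$ from the origin, set
$$W_\rho=\exp\Big(\sum_{v_S\in-\rho}R_Se_S\Big),\qquad\Theta_\rho=W_\rho^{-1}\prod_{v_k\in\rho}(1+e_k).$$
The factors of $\Theta_\rho$ commute. The next statement comes from \cite{GPS,FS}. We include the proof, which fixes the signs and allows vectors in all directions.

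\begin{prop}\label{prop:cons}
The product of all the $\Theta_\rho$, written from left to right in counterclockwise order, is $1$.
\end{prop}

\begin{proof}
Choose real numbers $(\mu_k)_{k\in\Omega}$ that are linearly independent over $\QQ$. For each $S$ with $|S|\geqslant2$ and $v_S\neq0$, take all simple curves of degree $\Delta_S$ whose ends $k\in S$ have moments $\mu_k$. Call the remaining end a \textit{tail} of type $S$, and give it the weight $\prod_V\br{m_V}$. The tail of type $\{k\}$ is the whole line $\omega(v_k,\cdot)=\mu_k$, with weight $1$. The tails of type $S$ lie on the line $\omega(v_S,\cdot)=\sum_{k\in S}\mu_k$. By Theorem \ref{thm:inv} their weights add up to $R_S$.

To a generic loop $\gamma$ associate the ordered product of the elements $1\pm we_S$, one for each crossing with a tail of type $S$ and weight $w$. The sign is that of $\omega(v_S,\dot\gamma)$. Parallel tails give commuting factors, so the product is well defined, and a large circle gives the product in the statement. It is enough to prove that a small circle around any point $x$ gives $1$.

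Let $\mathcal F$ be the set of types of the tails containing $x$. Their indicator vectors belong to
$$E=\Big\{n\in\QQ^\Omega:\ \sum n_k\mu_k=\omega\Big(\sum n_kv_k,x\Big)\Big\}.$$
By the choice of $\mu$, the map $n\mapsto\sum n_kv_k$ is injective on $E$. Thus $\dim E\leqslant2$. If a tail starts at $x$, removing its vertex shows that its type is a disjoint union of two members of $\mathcal F$.

If no two members of $\mathcal F$ are disjoint, no tail starts at $x$, and the factors commute and cancel in pairs. Suppose that $A,B\in\mathcal F$ are disjoint. Their indicator vectors then form a basis of $E$. Hence $\mathcal F\subset\{A,B,A\cup B\}$, and we may assume $\omega(v_A,v_B)>0$. No tail of type $A$ or $B$ starts at $x$. The tails that start at $x$ correspond, by gluing, to the pairs formed by a tail of type $A$ and a tail of type $B$ through $x$. The other tails of type $A\cup B$ cancel in pairs. Let $\alpha$ and $\beta$ be the sums of the $we_A$ and of the $we_B$ over the tails through $x$. The product is
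$$(1+\alpha)(1+\beta)(1-\alpha)(1-[\alpha,\beta])(1-\beta),$$
which equals $1$.
\end{proof}

\subsection{The bush of one end}

Fix $i\in I$ and put $c=c_i$. For $u\in\fm$ we write $u^>,u^=,u^<,u^\leqslant$ for its components in $\fm(c>0)$, $\fm(c=0)$, $\fm(c<0)$ and $\fm(c\leqslant0)$.

Let $U\subset J$ be non-empty, and let $(u_j)_{j\in U}$ be vectors with positive first coordinates and $c(\sum u_j)=0$. Consider the rooted binary trees with set of leaves $U$. An edge oriented away from the root gets as slope the sum of the $u_j$ to which it leads. Let $L\big((u_j)_{j\in U}\big)$ be the sum of $\prod_V\br{m_V}$ over those trees that satisfy (D4). For $|U|=1$ it is $1$.

\begin{lem}\label{lem:bush}
For $j\in J$ let $y_j\in\cA_j\cap\fm(a>0)$, and let $g=\prod_{j\in J}(1+y_j)$, in increasing order.
\begin{itemize}
\item[(a)] If $S\neq\emptyset$ and $c(v_S)=0$, then
$$\big(\log\midf_c(g)\big)\big|_S=\sum_{U\subset J}\ \sum_{S=\bigsqcup_{j\in U}S_j}L\big((v_{S_j})_{j\in U}\big)\prod_{j\in U}y_j|_{S_j}.$$
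\item[(b)] Write $g=P_\lo^{-1}P_\hi$ with $P_\lo\in1+\fm(c\geqslant0)$ and $P_\hi\in1+\fm(c<0)$. Fix $j\in J$ and put $P=P_\lo\prod_{l<j}(1+y_l)$. If $i\in S$, $j\notin S$ and $a_S<0$, then
$$(P^{-1}e_iP)|_S=\sum_{U\ni j}\ \sum_{S\setminus\{i\}=\bigsqcup_{l\in U\setminus\{j\}}S_l}L\big((u_l)_{l\in U}\big)\prod_{l\in U\setminus\{j\}}y_l|_{S_l},$$
where $u_j=-v_S$ and $u_l=v_{S_l}$ for $l\neq j$.
\end{itemize}
In both sums only blocks with positive first coordinate occur.
\end{lem}

\begin{proof}
(a) Identify $J$ with $\{1,\dots,n\}$. Put $\ell_{\{j\}}=y_j$, and for $|U|\geqslant2$ put
$$\ell_U=\sum[\ell_A^\leqslant,\ell_B^>],$$
summed over $U=A\sqcup B$ with $\min U\in A$ and $\max U\in B$. Then $\ell_U\in\cA_j$ for every $j\in U$. If $u,u'$ have positive first coordinates $a,a'$ and $c(u)\leqslant0<c(u')$, then $\omega(u,u')=ac(u')-a'c(u)>0$. So each bracket contributes the factor $\br{m_V}$ of a fork satisfying (D4). It remains to prove that $\log\midf_c(g)=\sum_U\ell_U^=$.

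Put $\alpha_j=\sum_{\min U=j}\ell_U^\leqslant$. We show by induction on $n$ that
\begin{equation}\label{eq:sort}
g\in\big(1+\fm(c>0)\big)\,(1+\alpha_1)\cdots(1+\alpha_n).
\end{equation}
Let $\alpha'_j$ be the part of $\alpha_j$ given by the sets $U\not\ni n$. Let $\gamma_j$ be the sum of the $\ell_U^>$ with $n\in U$ and $\min U\geqslant j$. Then $1+y_n=(1+\gamma_n)(1+\alpha_n)$, and for $j<n$ we have
$$[\alpha'_j,\gamma_{j+1}]=\sum_{\min U=j,\ \max U=n}\ell_U=(\alpha_j-\alpha'_j)+(\gamma_j-\gamma_{j+1}).$$
Both differences lie in $\cA_j\cap\cA_n$, so $\gamma_j\alpha_j=\gamma_{j+1}\alpha'_j$. It follows that
$$(1+\alpha'_j)(1+\gamma_{j+1})=(1+\gamma_j)(1+\alpha_j).$$
Applying this for $j=n-1,\dots,1$ turns $(1+\alpha'_1)\cdots(1+\alpha'_{n-1})(1+y_n)$ into $(1+\gamma_1)(1+\alpha_1)\cdots(1+\alpha_n)$. This proves \eqref{eq:sort}. Hence $\midf_c(g)=\prod_j(1+\alpha_j^=)$. The $\alpha_j^=$ commute and have square zero, so the logarithm is $\sum_j\alpha_j^=$, as required.

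(b) Since $j\notin S$, we may set all $e_{S'}$ with $j\in S'$ to zero, and so assume $y_j=0$. Enlarge $\Omega$ by an index $*$ with $v_*=-v_S$, and replace $y_j$ by $e_*$. Part (a) still applies, with $\cA_*$ in place of $\cA_j$. The new product is
$$P_\lo^{-1}(1+\epsilon)P_\hi,\qquad\epsilon=Pe_*P^{-1}\in\cA_* .$$
As $1+\epsilon=(1+\epsilon^>)(1+\epsilon^=)(1+\epsilon^<)$, the logarithm of the middle factor increases by $\epsilon^=$. The set $S^*=(S\setminus\{i\})\cup\{*\}$ has $v_{S^*}=-v_i$. By (a), the right-hand side in (b) is therefore $\epsilon|_{S^*}$.

The set $Y=S\cup\{*\}$ has $v_Y=0$, so $e_Ae_B=e_Y$ whenever $Y=A\sqcup B$. Thus $(uu')|_Y=(u'u)|_Y$ for all $u,u'$, and
$$\epsilon|_{S^*}=(e_iPe_*P^{-1})|_Y=(P^{-1}e_iPe_*)|_Y=(P^{-1}e_iP)|_S .$$
This proves (b).
\end{proof}

\subsection{Gauss factorization between two cuts}

For $u\in\fm$, let $u_+,u_0,u_-$ be its components with $a>0$, $a=0$ and $a<0$. Let $u_\uparrow$ and $u_\downarrow$ be the parts of $u_0$ with $b>0$ and $b<0$. We denote by $\Theta_{\rm up}$ and $\Theta_{\rm down}$ the elements attached to the two vertical rays.

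List the factors of the $\Theta_\rho$ in the left half-plane from bottom to top. On each ray put $W_\rho^{-1}$ first, followed by the factors $1+e_i$ in the order of $I$. The trivial factor $1+e_r$ is included. A \textit{left cut} is a gap in this list. The two extreme cuts are called $\lo$ and $\hi$, and $\theta_i$ is the cut just below $1+e_i$. Right cuts are defined in the same way, and $\theta'_j$ is the one just below $1+e_j$.

For a left cut $\theta$ and a right cut $\theta'$, let $G(\theta,\theta')$ be the counterclockwise product of the factors from $\theta$ to $\theta'$. It passes through $\Theta_{\rm down}$. By Proposition \ref{prop:cons},
\begin{equation}\label{eq:corners}
G(\lo,\lo)=\Theta_{\rm down},\qquad G(\hi,\hi)=\Theta_{\rm up}^{-1}.
\end{equation}
Write
$$G=PHQ,\qquad P\in1+\fm(a>0),\quad H\in1+\fm(a=0),\quad Q\in1+\fm(a<0),$$
and put $h=\log H$. The uniqueness of this factorization gives the following rules.
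\begin{itemize}
\item[-] Raising the left cut past $W_\rho^{-1}$ replaces $P$ by $W_\rho^{-1}P$. Raising the right cut past $W_\rho^{-1}$ replaces $Q$ by $QW_\rho^{-1}$. The other two factors do not change.
\item[-] Raising the left cut past $1+e_i$ has the effect
\begin{equation}\label{eq:left}
P\mapsto P(1+\xi_+),\quad h\mapsto h+\xi_0,\quad Q\mapsto(1+H^{-1}\xi_-H)Q,
\end{equation}
where $\xi=P^{-1}e_iP\in\cA_i$. Indeed $(1+e_i)P=P(1+\xi_+)(1+\xi_0)(1+\xi_-)$. To lower the cut, replace $\xi$ by $-\xi$.
\item[-] Raising the right cut past $1+e_j$ has the effect
\begin{equation}\label{eq:right}
P\mapsto P(1+H\eta_+H^{-1}),\quad h\mapsto h+\eta_0,\quad Q\mapsto(1+\eta_-)Q,
\end{equation}
where $\eta=Qe_jQ^{-1}\in\cA_j$.
\end{itemize}
The reflection $(a,b)\mapsto(-a,b)$ replaces $\cA$ by its opposite algebra. It exchanges $I$ with $J$, $P$ with $Q$ and $\xi$ with $\eta$, and it preserves $H$ and Definition \ref{def:floor}. The side on which $r$ lies plays no role until the last step of the proof. So each statement about left ends has a mirror statement about right ends.

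\begin{lem}\label{lem:bdry}
Let $i\in I$ and let $\rho$ be the ray of $v_i$. Then
$$P(\theta_i,\lo)\in W_\rho^{-1}+\fm(c_i>0),\qquad P(\theta_i,\hi)\in1+\fm(c_i<0).$$
If one of the two cuts is $\lo$, then $h_\downarrow=\sum_{k\in K,\,b_k<0}e_k$. If one of them is $\hi$, then $h_\uparrow=-\sum_{k\in K,\,b_k>0}e_k$.
\end{lem}

\begin{proof}
For a left ray $\rho$, let $c_\rho=b-sa$ be the form that vanishes on it. The number $s$ decreases when $\rho$ rises, so $c_\rho$ increases strictly on the half-plane $a>0$.

Keep the right cut at $\lo$ and raise the left cut from $\lo$, where $P=1$. We claim that $P\in1+\fm(a>0,\,c_\rho>0)$ whenever the cut arrives at a ray $\rho$. Assume this for $\rho$. After the first factor of the ray we have
\begin{equation}\label{eq:onray}
P\in W_\rho^{-1}+\fm(a>0,\,c_\rho>0).
\end{equation}
For an end $i$ on $\rho$, the element $e_i$ commutes with $W_\rho$, so \eqref{eq:onray} gives $\xi\in e_i+\fm(c_\rho>0)$. Since $a_i<0$, we get $\xi_+\in\fm(c_\rho>0)$ and $\xi_\downarrow=0$. By \eqref{eq:left}, passing $1+e_i$ preserves both \eqref{eq:onray} and $h_\downarrow$. Finally \eqref{eq:onray} implies the claim for the next ray, by the monotonicity of $c_\rho$. This proves the first inclusion, and shows that $h_\downarrow$ keeps the value $(\log\Theta_{\rm down})_\downarrow$.

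Now keep the right cut at $\hi$ and lower the left cut from $\hi$, where $P=1$ by \eqref{eq:corners}. Assume that $P\in1+\fm(a>0,\,c_\rho<0)$ on arrival at $\rho$. For an end $i$ on $\rho$ we have $\xi\in e_i+\fm(c_\rho<0)$, so passing it preserves this inclusion and $h_\uparrow$. The last factor of the ray multiplies $P$ by $W_\rho$, after which the inclusion holds for the next lower ray. This proves the second inclusion, and shows that $h_\uparrow$ keeps the value $-(\log\Theta_{\rm up})_\uparrow$.

The two values just found are the stated ones. The cases where the left cut is extreme follow by reflection.
\end{proof}

Let $P_{ij},H_{ij},Q_{ij},h_{ij}$ be the values at $(\theta_i,\theta'_j)$, and put
\begin{gather*}
\xi_{ij}=P_{ij}^{-1}e_iP_{ij},\qquad\eta_{ij}=Q_{ij}e_jQ_{ij}^{-1},\\
y_{ij}=\exp(\ad h_{ij})(\eta_{ij})_+,\qquad\delta_{ij}=\big[(\xi_{ij})_-,\,y_{ij}\big]_0 .
\end{gather*}

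\begin{prop}\label{prop:system}
For all $(i,j)\in I\times J$ we have
\begin{gather}
\prod_{l\in J}(1+y_{il})=P(\theta_i,\lo)^{-1}P(\theta_i,\hi),\qquad P_{ij}=P(\theta_i,\lo)\prod_{l<j}(1+y_{il}),\label{eq:P}\\
(h_{ij})_\downarrow=\sum_{k\in K,\,b_k<0}e_k+\sum_{i'<i,\ j'<j}(\delta_{i'j'})_\downarrow,\label{eq:down}\\
(h_{ij})_\uparrow=-\sum_{k\in K,\,b_k>0}e_k+\sum_{i'\geqslant i,\ j'\geqslant j}(\delta_{i'j'})_\uparrow.\label{eq:up}
\end{gather}
\end{prop}

\begin{proof}
Equation \eqref{eq:P} follows from \eqref{eq:right}. The element $h$ only changes when a cut passes an end, so it is a function on the nodes of a rectangular grid whose cells are indexed by $I\times J$. Starting from $(\theta_i,\theta'_j)$, passing $i$ adds $(\xi_{ij})_0$ to $h$. If we pass $j$ first, then $\xi_{ij}$ becomes $(1-y_{ij})\xi_{ij}(1+y_{ij})=\xi_{ij}+[\xi_{ij},y_{ij}]$. The mixed second difference of $h$ on the cell $(i,j)$ is thus $[\xi_{ij},y_{ij}]_0=\delta_{ij}$.

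Sum these differences over the rectangle between $(\lo,\lo)$ and $(\theta_i,\theta'_j)$. At three of its corners $h_\downarrow$ is given by Lemma \ref{lem:bdry}, and we obtain \eqref{eq:down}. The rectangle between $(\theta_i,\theta'_j)$ and $(\hi,\hi)$ gives \eqref{eq:up}.
\end{proof}

\subsection{Proof of the floor diagram formula}

We now identify $\xi_{ij}$, $\eta_{ij}$ and $h_{ij}$ with generating series of the subtrees that can be attached to a floor $(i,j)$.

Consider a tree with ends labeled by a set $S\subset\Omega$ and with one univalent vertex $\star$. Orient the edges away from $\star$ and define their slopes as before. We regard $\star$ as a floor with label $(i,j)$. We require non-zero slopes and conditions (D1)--(D4), except for (D1) at $\star$. Such a tree is called
\begin{itemize}
\item[-] a \textit{left piece} at $(i,j)$ if $a_S<0$, $j\notin S$ and $\star$ lies on the bush of $i$,
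\item[-] a \textit{right piece} at $(i,j)$ if $a_S>0$, $i\notin S$ and $\star$ lies on the bush of $j$,
\item[-] a \textit{vertical piece} at $(i,j)$ if $a_S=0\neq b_S$ and $i,j\notin S$.
\end{itemize}
The \textit{weight} of a piece or of a diagram is defined like $m^q_D$, with $\br{\cdot}$ in place of $[\cdot]_q$ and with no factor at $\star$.

\begin{prop}\label{prop:pieces}
The total weight of the pieces at $(i,j)$ with set of ends $S$ is
$$\begin{cases}
\xi_{ij}|_S&\text{if }a_S<0\text{ and }j\notin S,\\
\eta_{ij}|_S&\text{if }a_S>0\text{ and }i\notin S,\\
-\sgn(b_S)\,h_{ij}|_S&\text{if }a_S=0\neq b_S\text{ and }i,j\notin S.
\end{cases}$$
\end{prop}

\begin{proof}
An \textit{open floor} at $(i,j)$ is a floor with this label to which are attached one right piece and any set of vertical pieces, with disjoint sets of ends. Its left edge is missing. Its weight is the product of the weights of the pieces and of the factors $\br{pw}$ for its elevators, where $p$ is its width.

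We argue by induction on $|S|$. Assume the proposition for all sets with at most $n$ elements. We first deduce the following.
\begin{itemize}
\item[$(\dagger)$] If $i\notin S$ and $|S|\leqslant n$, then $y_{ij}|_S$ is the total weight of the open floors at $(i,j)$ with set of ends $S$.
\end{itemize}
Expand $y_{ij}=\exp(\ad h_{ij})(\eta_{ij})_+$. Every term of $\eta_{ij}$ contains the index $j$, so only the terms of $h_{ij}$ without $i$ and $j$ contribute. The terms with zero vector are central and do not contribute either. For disjoint sets with $v_A=(0,b)$, $b\neq0$, and $a_B=p>0$, we have
$$[-\sgn(b)e_A,e_B]=\br{p|b|}\,e_{A\cup B}.$$
This is the factor of an elevator on a floor of width $p$, and it does not depend on the elevators already attached. The factorial in the exponential cancels the orderings of the vertical pieces, which are distinct. This proves $(\dagger)$.

Now let $|S|=n+1$. Suppose $a_S<0$ and $j\notin S$. If $i\notin S$, both sides vanish. Otherwise a left piece consists of a bush of $i$ satisfying (D4), with the leaf $\star$ and with an open floor at each of its other leaves $(i,l)$. The edge pointing to $\star$ has slope $-v_S$. By \eqref{eq:P} and Lemma \ref{lem:bdry}, we may apply Lemma \ref{lem:bush}(b) with $y_l=y_{il}$ and $P=P_{ij}$. Together with $(\dagger)$, it says that the total weight is $\xi_{ij}|_S$. The case of right pieces is the mirror statement.

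Suppose finally that $a_S=0\neq b_S$ and $i,j\notin S$. A vertical piece is either a single vertical end, or an elevator that leads to a floor $(i',j')$ with $i',j'\in S$. In the second case, (D3) means $i'<i$ and $j'<j$ if $b_S<0$, and $i'>i$ and $j'>j$ if $b_S>0$. The rest of the piece consists of a left piece and an open floor at $(i',j')$. Their sets of ends $A$ and $B$ partition $S$ and satisfy $a_B=-a_A=p>0$. We have
$$[e_A,e_B]=-\sgn(b_S)\br{p|b_S|}\,e_S ,$$
and $\br{p|b_S|}$ is the factor of the elevator at $(i',j')$. By induction and $(\dagger)$, these pieces have total weight $-\sgn(b_S)\,\delta_{i'j'}|_S$. We conclude by \eqref{eq:down} and \eqref{eq:up}. The terms of \eqref{eq:up} with $i'=i$ or $j'=j$ lie in $\cA_i+\cA_j$ and do not contribute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floor}]
Let $\rho$ be the ray of $v_r$. By \eqref{eq:P} and Lemma \ref{lem:bdry},
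$$\midf_{c_r}\Big(\prod_{j\in J}(1+y_{rj})\Big)=W_\rho .$$
Take the coefficient of $e_\Omega$ in the logarithm of both sides. On the right we find $R_\Omega=\br{1}^{m-2}\Nt_\Delta$. On the left, Lemma \ref{lem:bush}(a) and $(\dagger)$ give the total weight of the bushes of $r$ that satisfy (D4) and carry an open floor at each leaf, with sets of ends that partition $\Omega$. These are exactly the floor diagrams of degree $\Delta$. The number of factors in $m^q_D$ is $\sum_V(\mathrm{val}(V)-2)=m-2$, so the weight of $D$ is $\br{1}^{m-2}m^q_D$. The theorem follows.
\end{proof}

\subsection{Proof of the closed formula}

\begin{lem}\label{lem:E}
Fix a plan $p$ and $k\in I\cup J$. Consider the balanced bushes of $k$ that satisfy (D2) and (D4) and whose floors, with their widths, are those in the row or column $k$ of $p$. Let $\beta_F$ be the second coordinate of the slope of the edge of the bush that leaves $F$. Then $E_{k,p}$ is the sum of $\prod_V[m_V]_q\prod_Fz_F^{\beta_F}$ over these bushes.
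\end{lem}

\begin{proof}
By reflection we may assume $k\in I$. Put $c=c_k$ and number the floors $1,\dots,n$ in increasing order. Fix integers $\beta_s$ with sum $b_k$, and put $u_s=(p_s,-\beta_s)$. We have to compute $L(u_1,\dots,u_n)$. We use Lemma \ref{lem:bush}(a) in the algebra built on the vectors $u_s$, with $y_s=e_s$.

Let $M_t=M_0(1+e_1)\cdots(1+e_t)$, where $M_0\in1+\fm(c>0)$ is chosen so that $M_{n-1}\in1+\fm(c\leqslant0)$. The full product $\prod_s(1+e_s)$ is $M_0^{-1}(1+\epsilon)M_{n-1}$ with $\epsilon=M_{n-1}e_nM_{n-1}^{-1}$. As in the proof of Lemma \ref{lem:bush}(b), it follows that $L$ is the coefficient of $e_{\{1,\dots,n\}}$ in $\epsilon$. Telescoping from $M_0$ and from $M_{n-1}$ gives, for $t<n$,
\begin{align*}
M_t&=1+\sum_{s\leqslant t}(M_{s-1}e_s)^\leqslant-\sum_{t<s<n}(M_{s-1}e_s)^>,\\
M_t^{-1}&=1-\sum_{s\leqslant t}(e_sM_{s-1}^{-1})^\leqslant+\sum_{t<s<n}(e_sM_{s-1}^{-1})^>.
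\end{align*}
Substitute these identities repeatedly into $\epsilon$, and use $c(u_1+\dots+u_n)=0$. For a permutation $\sigma$, the word $e_{\sigma_1}\cdots e_{\sigma_n}$ receives the coefficient
$$\prod_{l=1}^{n-1}\big(\chi_l-\mathbf 1_{\sigma_l>\sigma_{l+1}}\big).$$
Here $\chi_l$ is the indicator of $c(u_{\sigma_1}+\dots+u_{\sigma_l})\leqslant0$ if $n\notin\{\sigma_1,\dots,\sigma_l\}$, and of the strict inequality otherwise.

Let $F_l$ be the floor $\sigma_l$ and put $B_l=\beta_{\sigma_1}+\dots+\beta_{\sigma_l}$. In the notation of \eqref{eq:E}, $\chi_l$ is the indicator of $B_l\geqslant\nu_l$. Moreover
$$\sum_{l<l'}\omega(u_{\sigma_l},u_{\sigma_{l'}})=\sum_l\beta_{\sigma_l}(|a_k|-A_l-A_{l-1}).$$
So the power of $q$ coming from the word, multiplied by $\prod_Fz_F^{\beta_F}$, equals $Z_n^{b_k}\prod_{l<n}X_l^{B_l}$, where $X_l=Z_l/Z_{l+1}$. We now sum over $B_1,\dots,B_{n-1}\in\ZZ$. If $\sigma_l<\sigma_{l+1}$ we get the factor $\sum_{B\geqslant\nu_l}X_l^B$, and otherwise we get $-\sum_{B<\nu_l}X_l^B$. In both cases this is the prescribed expansion of $X_l^{\nu_l}/(1-X_l)$. A bush has $n-1$ forks, and dividing by $\br{1}^{n-1}$ gives \eqref{eq:E}.
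\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The widths of the floors of a diagram form a plan $p$. Indeed, the row and column sums come from the balancing of the bushes, and a cycle in the support would give a cycle in the diagram. To build a diagram with a given plan we make three choices.
\begin{itemize}
\item[-] We choose the bush of each $k\in I\cup J$, with its slopes.
\item[-] We choose the floor of each vertical end.
\item[-] We choose bounded elevators between comparable floors, and their weights. The result is a tree exactly when they form a spanning tree on the set of components of the plan.
\end{itemize}
Record in the exponent of $z_F$ the sum of the second coordinates of the slopes leaving $F$. The generating series of the first two choices is $\prod_kE_{k,p}$, by Lemma \ref{lem:E}. By (D3) and the matrix-tree theorem, that of the third is $\det\mathsf K_p$. Each of these series is a finite sum of monomials times power series in the ratios $z_F/z_{F'}$ with $F<F'$, so their product is defined. The choices give a floor diagram exactly when every floor is balanced, that is, when all the exponents vanish. We conclude by Theorem \ref{thm:floor}.
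\end{proof}

\subsection{Proof of the formulas for the plane}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
There are no forks, and there are $d$ floors of width $1$. Forgetting the labels of the left and right ends turns a diagram into a $\lambda$-tree $T$. By (D3), restoring them amounts to choosing two total orders compatible with $T$. The group $\Aut T$ acts freely on these pairs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toda}]
Equation \eqref{eq:rec} determines $f$ by induction on the power of $t$. To construct the solution, consider rooted oriented trees with weighted edges and assigned parts, where the condition defining $\lambda$-trees is imposed at every vertex except the root. Give such a tree the factor $t$ for each vertex, $[w]_q\tau_w$ for each part $w$, and $[w]_q^2$ for each edge of weight $w$. Give it also the factor $z^n$, where $n$ is $1$ plus the outgoing weights at the root, minus the incoming weights and the parts at the root. Place the root at $(x,y)\in[0,1]^2$, and multiply by the volume of the set of positions of the other vertices in $[0,1]^2$ for which both coordinates increase along every edge. Let $f$ be the exponential generating series of these objects, with labeled vertices and parts.

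Removing the root leaves a set of parts and a set of rooted trees of the same kind. A tree attached by an incoming edge of weight $w$ has $n=-w$, and its root lies in $[0,x]\times[0,y]$. A tree attached by an outgoing edge has $n=w$, and its root lies in $[x,1]\times[y,1]$. The exponential formula now gives \eqref{eq:rec}.

The trees with $n=0$ are the rooted $\lambda$-trees. After integration over $(x,y)$ the volume is $(\ext(T)/d!)^2$, and there are $d$ choices of the root. Corollary \ref{cor:plane} then gives the integral of $f_0$. Finally, \eqref{eq:rec} implies $\partial_x\partial_y\log(f/tz)=\sum_{w\in\ZZ}[w]_q^2f_wz^w$, and $\br{w}^2=q^w-2+q^{-w}$.
\end{proof}

\section{Computations}

\paragraph{Plane curves.}
We apply Corollary \ref{cor:plane} with $\lambda=1^d$, and group the $\lambda$-trees according to the underlying oriented tree $T_0$. Once the weights are chosen, a vertex $F$ must carry $n_F=1+\mathrm{out}(F)-\mathrm{in}(F)\geqslant0$ vertical ends. In particular every sink is a leaf. The contribution of $T_0$ is $\gamma\cdot\Sigma$, where
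$$\gamma=\frac{\ext(T_0)^2}{|\Aut T_0|},\qquad\Sigma=\sum_{\text{weights}}\frac{d!}{\prod_Fn_F!}\prod_e[w_e]_q^2 .$$
In the table, $12$ stands for an edge from vertex $1$ to vertex $2$, and $A=[2]_q^2$, $B=[3]_q^2$, $C=[4]_q^2$.

\begin{center}\small
\begin{tabular}{c|l|r|l}
$d$&edges of $T_0$&$\gamma$&$\Sigma$\\\hline
3&12, 23&1&$3+A$\\
&12, 13&2&$1$\\\hline
4&12, 23, 34&1&$12+10A+4A^2+AB$\\
&12, 23, 24&2&$6+4A+B$\\
&12, 23, 14&9&$4+A$\\
&12, 13, 14&6&$1$\\
&13, 23, 34&2&$6$\\\hline
5&12, 23, 34, 45&1&$60+80A+60A^2+20A^3+15AB+15A^2B+5AB^2+ABC$\\
&12, 23, 34, 35&2&$30+40A+20A^2+10B+15AB+5B^2+BC$\\
&12, 23, 34, 25&9&$30+30A+10A^2+5B+5AB+AC$\\
&12, 23, 24, 25&6&$10+10A+5B+C$\\
&12, 23, 34, 15&16&$20+15A+5A^2+AB$\\
&12, 23, 24, 15&32&$10+5A+B$\\
&12, 23, 14, 45&18&$20+10A+A^2$\\
&12, 23, 14, 15&72&$5+A$\\
&12, 13, 14, 15&24&$1$\\
&13, 23, 34, 45&2&$30+30A+20A^2$\\
&13, 23, 34, 35&4&$30+20A$\\
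&12, 24, 34, 45&9&$30+10A$\\
&13, 23, 34, 15&49&$10$
\end{tabular}
\end{center}

Adding the rows gives the following values, where the dots are filled in by the symmetry $q\leftrightarrow q^{-1}$:
\begin{align*}
\Nt_3(1^3)&=q+7+q^{-1},\\
\Nt_4(1^4)&=q^3+10q^2+55q+172+\cdots,\\
\Nt_5(1^5)&=q^6+13q^5+91q^4+455q^3+1745q^2+5273q+10719+\cdots.
\end{align*}
At $q=1$ they are $9$, $304$ and $25875$. The first two polynomials agree with \cite[Section 5]{Blo}. For quintics, the last three displayed coefficients are printed there as $1695$, $5023$ and $11185$. Graber, Hu and Zaslow \cite{GHZ} have already observed that a value in that list differs from the output of Blomme's recursion.

\paragraph{An example with forks.}
Let $\Delta$ contain each of the vectors $\pm(1,0)$ and $\pm(2,1)$ twice. Removing the elevators splits the ends into groups, and a group that meets a single elevator has non-zero vertical sum. Hence one group contains $(1,0),(1,0),(-2,-1)$, and another contains the three opposite vectors. The remaining pair $\pm(2,1)$ can form a floor of width $2$ between them, which gives Figure \ref{fig}. It can also join either of the two groups. In each of these two cases, (D3) and (D4) leave two diagrams of multiplicity $1$. They differ by exchanging the two horizontal ends of the enlarged group. Therefore
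$$\Nt_\Delta=[2]_q^2+4=q+6+q^{-1}.$$
After a change of basis, $\Delta$ is the bidegree $(2,2)$ on $\mathbb CP^1\times\mathbb CP^1$. There the diagrams have two floors and one bounded elevator. One distribution of the vertical ends gives it weight $2$, and four give it weight $1$, which leads to the same value.

\begin{thebibliography}{99}

\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \textit{The flow tree formula for Donaldson--Thomas invariants of quivers with potentials}, Compos. Math. 158 (2022), arXiv:2102.11200.

\bibitem{BG} F.~Block and L.~G\"ottsche, \textit{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016).

\bibitem{Blo} T.~Blomme, \textit{A Caporaso--Harris type formula for relative refined invariants}, arXiv:1912.06453 (2019).

\bibitem{Bou} P.~Bousseau, \textit{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019).

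\bibitem{BM} E.~Brugall\'e and G.~Mikhalkin, \textit{Floor decompositions of tropical curves: the planar case}, arXiv:0812.3354.

\bibitem{BLM} A.~Burcroff, K.~Lee and L.~Mou, \textit{Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.

\bibitem{FS} S.~A.~Filippini and J.~Stoppa, \textit{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. 151 (2015).

\bibitem{GHZ} T.~Graber, M.~Hu and E.~Zaslow, \textit{Mirror counts of spectral curves}, arXiv:2609.06821.

\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \textit{The tropical vertex}, Duke Math. J. 153 (2010).

\bibitem{IM} I.~Itenberg and G.~Mikhalkin, \textit{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013).

\bibitem{Mik} G.~Mikhalkin, \textit{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017).

\bibitem{Neg} A.~Negu\c{t}, \textit{The shuffle algebra revisited}, Int. Math. Res. Not. (2014).

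\bibitem{OP} A.~Okounkov and R.~Pandharipande, \textit{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem{Rei} M.~Reineke, \textit{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem{RSW} M.~Reineke, J.~Stoppa and T.~Weist, \textit{MPS degeneration formula for quiver moduli and refined GW/Kronecker correspondence}, Geom. Topol. 16 (2012), arXiv:1110.4847.

\bibitem{UT} K.~Ueno and K.~Takasaki, \textit{Toda lattice hierarchy}, Adv. Stud. Pure Math. 4 (1984).

\end{thebibliography}

\end{document}
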